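\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\EQP}{\mathsf{EQP}}
\newcommand{\ZQP}{\mathsf{ZQP}}
\newcommand{\RQP}{\mathsf{RQP}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\amp}{\mathrm{amp}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\title{Error-Free Quantum Computation with Classical Control:\\
Gate Sets and Expressive Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

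\begin{document}
\maketitle

\begin{abstract}
We determine how error-free quantum computation depends on the choice of gates.
For one-sided and zero error, the NOT, Toffoli and Hadamard gates simulate every
finite gate set with complex entries. For exact computation, one more one-qubit
gate suffices, and it depends only on the primes that the given set makes
invertible. Relative to an oracle, different sets of primes give different
classes. Relative to an oracle, uniform circuit families are also stronger than
Las Vegas quantum Turing machines, which answers the relativized form of a
question of Nishimura and Ozawa.
\end{abstract}

\section{Introduction}

Quantum complexity theory rests on two models, the machines of
Deutsch~\cite{Deu85} and Bernstein and Vazirani~\cite{BV97}, and the circuits
studied by Yao~\cite{Yao93}. Both come with a choice of elementary operations.
For bounded error the choice is harmless, since efficiently computable gates can
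be approximated by any universal set, for instance by Toffoli and Hadamard
gates~\cite{Shi03}.

Approximation does not preserve a probability equal to zero. Three basic classes
are therefore left without a canonical definition: $\EQP$ (the answer is always
given and always right), $\ZQP$ (it is never wrong) and $\RQP$ (a positive answer
is never wrong). Exact algorithms often tune their gates to the
instance~\cite{BHMT02,MZ04}, and exact factoring over a fixed finite gate set is
a very recent result~\cite{OAI26}.

Is there one finite gate set that serves for all error-free computations? If not,
which property of a gate set matters? \textit{This paper answers the first
question positively for $\RQP$ and $\ZQP$, and identifies the relevant property
for $\EQP$.} Two lines of work come closest.

\paragraph{Adleman, DeMarrais and Huang's Approach.}
The amplitudes of a machine generate a finitely generated field, and the
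vanishing of a probability is an algebraic identity in that field. In this way it
is shown in~\cite{ADH97} that exact machines need only algebraic amplitudes.
Yamakami and Yao~\cite{YY99} use coordinates in the same field to show that
acceptance with \emph{nonzero} probability does not depend on the amplitudes.
The first result leaves infinitely many number fields to choose from. The second
gives no useful lower bound on the probability of success.

\paragraph{The Catalytic Approach.}
Amy et al.~\cite{Cat23} replace algebraic numbers by matrices acting on an
auxiliary register. Rudolph~\cite{Rud24}, in his study of universal gate sets for
perfect completeness, proves that for one-sided error a single set simulates all
gates over the cyclotomic fields $\QQ(\zeta_{2^k})$. To our knowledge this is the
strongest result of its kind.

The obstacle to going further is that such a matrix carries all the Galois
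conjugates of a gate at once, and these need not be unitary. A rotation with
cosine $\sqrt2-1$ has a conjugate with the entry $-\sqrt2-1$.

\paragraph{Our Proposal.}
Our model resembles the form given by the standardization theorem of Dal Lago, Masini and
Zorzi~\cite{DMZ07}. In their quantum $\lambda$-calculus, a terminating
computation can be reordered so that a classical phase first writes a circuit
over the finitely many gates named in the program, and a quantum phase then runs
it. The first phase handles only the \emph{names} of the gates. We work in the
gap between the two phases, and read the same circuit over other rings.
\begin{itemize}
\item We read it over \emph{rational matrices}, multiplying every gate by a
  commuting matrix that damps the unwanted conjugates. This shows that
  $\D=\{\text{NOT},\text{Toffoli},\text{Hadamard}\}$ is universal for $\RQP$ and
  $\ZQP$ (Theorem~\ref{thm:one}). The simulated gates may be transcendental, and
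  even uncomputable.
\item We read it over the \emph{integers}. The resulting signal is exponentially
  weak, but it is enough to correct the first reading exactly. Hence $\EQP$
  depends only on a finite set of primes attached to the gates
  (Theorem~\ref{thm:exact}). In particular rational gates suffice, which
  strengthens the theorem of~\cite{ADH97}.
\item We read it \emph{modulo a prime}. This shows that, relative to an oracle,
  every one of these primes matters (Theorem~\ref{thm:primes}).
\end{itemize}
Nishimura and Ozawa~\cite{NO02} asked whether, for Las Vegas algorithms, quantum
Turing machines are as strong as uniform families over an \emph{infinite} gate
set. With Theorem~\ref{thm:one} in hand we show that, relative to an oracle, they
are not (Theorem~\ref{thm:infinite}).

The two simulation theorems are unconditional and hold relative to every oracle.
The two separations are proved only relative to an oracle. Without one, either
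would imply $\mathsf{P}\neq\mathsf{PSPACE}$.

The material is arranged in this way:
\begin{itemize}
\item Section 2 collects facts on circuits and on finitely generated rings;
\item Section 3 defines programs, their classes and their rings;
\item Section 4 treats one-sided and zero error;
\item Section 5 puts exact computations into a standard form;
\item Sections 6 and 7 prove the separations.
\end{itemize}

\section{Mathematical Structures}

\subsection{Circuits and Dyadic Matrices}

A \emph{gate set} is a finite set of unitary matrices, each acting on finitely
many qubits. It is \emph{standard} if it contains $\D$ and is closed under
inverses. For real $r\geq1$ put
\[
J_r=\begin{pmatrix}\sqrt{1/r}&\sqrt{1-1/r}\\ \sqrt{1-1/r}&-\sqrt{1/r}\end{pmatrix},
\qquad \D_r=\D\cup\{J_r\}.
\]
Thus $J_2$ is the Hadamard gate $H$, every $\D_r$ is standard, and $J_r$ provides
a coin of bias $1/r$.

A circuit may also contain gates $\ket{y,b}\mapsto\ket{y,b\oplus\A(y)}$ for an
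oracle $\A$. Circuits are run on $\ket{0\cdots0}$. We write $\acc(C)$ for the
probability that the first qubit is found to be $1$, and we put
$\amp(C)=\bra{0\cdots0}C\ket{0\cdots0}$. A number is \emph{dyadic} if it lies in
$\ZZ[1/2]$.

Circuits over $\D$ can evaluate Boolean circuits reversibly, apply a classically
computed sign, and toss fair coins. So they can combine the answers of several
circuits, and multiply an acceptance probability by a given dyadic number in
$[0,1]$. Testing for the all-zero string turns $\amp(C)$ into the acceptance
probability $|\amp(C)|^2$.

We use three published results.
\begin{enumerate}
\item[(F1)] \emph{Amplitude amplification}~\cite{BHMT02}. If
  $\acc(C)\in\{0,1/4\}$, then one round of amplification accepts with probability
  $4\,\acc(C)$. It uses $C$ twice, $C^{-1}$ once, and gates of $\D$.
\item[(F2)] \emph{Exact synthesis}~\cite{AGR20,AGLR23}. Fix a number of qubits.
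  Given an orthogonal matrix on them with dyadic entries, one can compute in
  polynomial time a $\D$-circuit that implements it exactly, with ancillas that
  start and end in $\ket0$.
\item[(F3)] \emph{Hermite normal form}~\cite{KB79}. A basis of the lattice
  generated by given integer vectors can be computed in polynomial time.
\end{enumerate}

Call a real square matrix $B$ \emph{tame} if $S=I-B^\top B$ satisfies
$S_{ii}\geq\sum_{j\neq i}|S_{ij}|$ for all $i$. Then $S$ is positive
semidefinite, so $\|B\|\leq1$.

\begin{lemma}[Dilation]\label{lem:dil}
Fix a power of two $n$. Given a tame $n\times n$ matrix $B$ with entries in
$2^{-k}\ZZ$, one can compute in time $2^{O(k)}$ a $\D$-circuit whose block with
all ancillas in $\ket0$, on input and on output, is exactly $B$.
\end{lemma}
\begin{proof}
Let $\sigma_{ij}$ be the sign of $S_{ij}$. Then
\[
S=\sum_{i<j}|S_{ij}|\,(e_i+\sigma_{ij}e_j)(e_i+\sigma_{ij}e_j)^\top
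+\sum_i\Big(S_{ii}-\sum_{j\neq i}|S_{ij}|\Big)e_ie_i^\top .
\]
Each coefficient lies in $4^{-k}\ZZ\cap[0,1]$. By Lagrange's theorem it is a sum
of four squares of elements of $2^{-k}\ZZ$, which we find by exhaustive search.
Hence $S=N^\top N$ for a dyadic matrix $N$ with $2n(n+1)$ rows. The matrix $V$
obtained by stacking $B$ on $N$ satisfies $V^\top V=I$. Therefore
\[
\begin{pmatrix}0&V^\top\\ V&I-VV^\top\end{pmatrix}
\]
is symmetric and dyadic, and its square is $I$. Permute its rows to bring $B$ to
the upper left corner, pad it with an identity block, and apply (F2).
\end{proof}

\subsection{Finitely Generated Rings}\label{sec:rings}

Let $R=\ZZ[w_1,\ldots,w_s]$ be a subring of $\CC$. Its field of fractions has the
form $K=\QQ(t)(\alpha)$. Here $t$ is a finite, possibly empty, tuple of
algebraically independent elements, and $\alpha$ is algebraic over $\QQ(t)$, say
of degree $d$.

For $z\in K$, let $M_z$ be the matrix of multiplication by $z$ in the basis
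$1,\alpha,\ldots,\alpha^{d-1}$. Its entries lie in $\QQ(t)$, and $z\mapsto M_z$
is an injective ring homomorphism. Call a rational tuple $\tau$ \emph{regular} if
no denominator in $M_\alpha,M_{w_1},\ldots,M_{w_s}$ vanishes at $\tau$. For
regular $\tau$, the map $z\mapsto M_z(\tau)$ is a homomorphism from $R$ to the
rational $d\times d$ matrices, and $M_\alpha(\tau)$ commutes with its image.

The matrices $M_\alpha$ and $M_{w_i}$ are finite objects. They can be built into
an algorithm even when the numbers $w_i$ are not computable.

\begin{lemma}\label{lem:finite}
Only finitely many primes are invertible in $R$.
\end{lemma}
\begin{proof}
Choose a regular $\tau$ and a common denominator $\Delta$ of the matrices
$M_{w_i}(\tau)$. The image of $R$ has entries in $\ZZ[1/\Delta]$. If $1/p\in R$,
its image is $I/p$, so $p$ divides $\Delta$.
\end{proof}

Let $R_T$ be the additive group generated by the monomials of degree at most $T$
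in $w_1,\ldots,w_s$. There are polynomially many such monomials.

\begin{lemma}[Integer Reading]\label{lem:lambda}
Given $T$, one can compute in time $T^{O(1)}$ the values on these monomials of an
additive map $\lambda:R_T\to\ZZ$ such that $g=\lambda(1)$ is positive and
invertible in $R$.
\end{lemma}
\begin{proof}
Choose a nonzero $q\in\ZZ[t]$ such that every $qM_{w_i}$ has entries in $\ZZ[t]$.
For a monomial $\mu$ of degree at most $T$, the entries of $q^TM_\mu$ are integer
polynomials of degree $O(T)$, in a fixed number of variables, with coefficients
of $O(T)$ bits. Listing the coefficients embeds $R_T$ additively in $\ZZ^n$, with
$n=T^{O(1)}$.

By (F3) we compute a basis $b_1,\ldots,b_r$ of $R_T$, and then the coordinates of
every monomial in it. Write $1=\sum_i n_ib_i$ and $g=\gcd(n_1,\ldots,n_r)$.
Choose integers $u_i$ with $\sum_i u_in_i=g$ by the Euclidean algorithm, and put
$\lambda(b_i)=u_i$. Then $\lambda(1)=g$, and $1/g=\sum_i(n_i/g)b_i\in R$.
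\end{proof}

\section{Programs with Classical Control}

We take the two-phase form of a computation as our definition.

\begin{definition}
A \emph{$\G$-program} is a deterministic polynomial-time algorithm that maps a
string $x$ to a circuit $C_x$, written with the names of the gates of $\G$. Let
$\Lang$ be a language with characteristic function $\chi$.
\begin{itemize}
\item $\Lang\in\EQP_\G$ if some $\G$-program has $\acc(C_x)=\chi(x)$ for all $x$.
\item $\Lang\in\RQP_\G$ if some $\G$-program has $\acc(C_x)=0$ for
  $x\notin\Lang$, and $\acc(C_x)\geq1/2$ for $x\in\Lang$.
\item $\Lang\in\ZQP_\G$ if $\Lang$ and its complement are in $\RQP_\G$.
\end{itemize}
A class without a subscript is the union over all gate sets.
\end{definition}

Polynomial-time quantum Turing machines and uniform families over finite gate
sets simulate each other exactly~\cite{NO09}, so these are the usual classes.
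Letting the circuit depend on $x$ rather than on $|x|$ makes no difference for
sets containing $\D$. Indeed, the description of $C_x$ can be computed
reversibly, and controlled swaps can then feed each gate either its intended
qubits or spare ones.

\begin{definition}
The \emph{ring} $R(\G)$ is the subring of $\CC$ generated by $1/2$ and by the
numbers $U_{ij}\overline{U_{kl}}$ with $U\in\G$. The \emph{modulus} $m(\G)$ is
the product of the primes that are invertible in $R(\G)$.
\end{definition}

By Lemma~\ref{lem:finite}, the modulus is an even squarefree integer. For an
integer $m\geq2$, the ring $R(\D_m)=\ZZ[1/2m,\sqrt{m-1}]$ is integral over
$\ZZ[1/2m]$. So $m(\D_m)$ is the product of the primes dividing $2m$.

The following is the usual sum over paths~\cite{FR99,BBCMW01}.

\begin{lemma}[Paths]\label{lem:paths}
Let $C$ be a $\G$-circuit with at most $T$ gates.
\begin{enumerate}
\item We have $\acc(C)=\sum_{y\in\{0,1\}^N}w(y)$ with $N=O(T)$. Each $w(y)$ is
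  either $0$ or a monomial of degree at most $T$ in the generators of $R(\G)$,
  and it is computable from $C$ and $y$ in polynomial time with the oracle.
\item Treat some oracle answers as Boolean variables and fix the others. Then
  $\acc(C)$ is a multilinear polynomial of degree at most $2T$ with coefficients
  in $R(\G)$. If $\G=\D$, the coefficients lie in $2^{-T}\ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y$ list, for two paths through $C$, the output bits of every gate other than
the oracle gates. Follow both paths from $0\cdots0$. If they end in the same
string and its first bit is $1$, let $w(y)$ be the product of the numbers
$U_{ij}\overline{U_{kl}}$ met along the way. In all other cases, including
malformed $y$, let $w(y)=0$. This proves the first claim.

For the second, let the paths also list the oracle answers, and multiply each
weight by the at most $2T$ literals asserting that these answers are right. For
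$\D$, each gate contributes $0$, $1$ or $\pm1/2$.
\end{proof}

\section{Computations with One-Sided Error}

We now read a circuit over rational matrices. Every reading that we try preserves
the zeros exactly, and at least one of them also preserves the size of the
probabilities.

\begin{proposition}[Rational Reading]\label{prop:shadow}
For every gate set $\G$ there is a polynomial-time algorithm that maps a
$\G$-circuit $C$ to a list of pairs $(C_\pi,a_\pi)$, each made of a $\D$-circuit
and a dyadic number, such that, for every oracle:
\begin{enumerate}
\item if $\acc(C)\in\{0,1\}$, then $\amp(C_\pi)=a_\pi\,\acc(C)$ for every $\pi$;
\item for some $\pi$, both $|\amp(C_\pi)-\acc(C)|\leq0.03$ and $a_\pi\geq0.97$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: real gates.}
Replace each gate $U_1+iU_2$, with $U_1,U_2$ real, by the orthogonal gate
$\left(\begin{smallmatrix}U_1&-U_2\\U_2&U_1\end{smallmatrix}\right)$, using one
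extra qubit shared by all gates. This does not change $\acc(C)$. Let $V$ be the
circuit that runs $C$, flips a fresh qubit if the first qubit is $0$, and then
runs $C^\top$. We have
\[
\amp(V)=\acc(C).
\]
Apart from oracle gates, $V$ consists of $T\geq1$ gates from a fixed finite set
$\W$ of orthogonal matrices. Let $R\subseteq\RR$ be the ring generated by their
entries. We use the notation of Section~\ref{sec:rings} for $R$, and regard each
$M_z$ as a real matrix.

\emph{Step 2: the ideal damping.}
Let $f$ be the minimal polynomial of $\alpha$ over $\QQ(t)$. It is the
characteristic polynomial of $M_\alpha$, and its roots are simple. Put
\[
h(X)=\frac{f(X)}{(X-\alpha)f'(\alpha)}\in\RR[X].
\]
Then $h(M_\alpha)$ is the spectral projection of $M_\alpha$ for the eigenvalue
$\alpha$, and it has rank one. Choose a real invertible $Y$ with
$Y^{-1}h(M_\alpha)Y=E$, where $E=e_1e_1^\top$. Every $z\in K$ is a polynomial in
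$\alpha$ over $\QQ(t)$, and $M_z$ is the same polynomial in $M_\alpha$. Hence
\begin{equation}\label{eq:ideal}
Y^{-1}h(M_\alpha)M_zY=zE .
\end{equation}
Let $\pi^*=(t,h,Y)$. It is a real vector of fixed dimension.

\emph{Step 3: rational parameters.}
Let $\pi=(\tau,\hat h,\hat Y)$ be a rational vector of the same shape, with
$\tau$ regular and $\hat Y$ invertible. Define
\[
\rho(z)=\hat Y^{-1}M_z(\tau)\hat Y,\qquad
\Gamma=\hat Y^{-1}\hat h(M_\alpha(\tau))\hat Y .
\]
Whatever $\pi$ is, $\rho$ is a homomorphism from $R$ to rational matrices, and
$\Gamma$ commutes with its image.

Put $\varepsilon=1/(100T)$. Let $\Delta$ be the least common denominator of
$\Gamma$ and of the matrices $\Gamma\rho(W_{ij})$ with $W\in\W$. Let $k$ be least
with $2^k\geq\Delta/\varepsilon$, and let $c$ be the largest integer multiple of
$\Delta/2^k$ that is at most $1-\varepsilon$. Thus
$1-2\varepsilon\leq c\leq1-\varepsilon$. For $W\in\W$, define the block matrix
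\[
B_W=\big(c\,\Gamma\rho(W_{ij})\big)_{ij}.
\]
Its entries, like those of $c\Gamma$, lie in $2^{-k}\ZZ$. It acts on the qubits
of $W$ and on one auxiliary register of dimension $d$, shared by all gates. We
pad this register to a power of two, extending $B_W$, $\Gamma$ and $E$ by zeros,
and identify $e_1$ with $\ket{0\cdots0}$.

\emph{Step 4: the list.}
Fix a box with integer corners that has $\pi^*$ in its interior. Let $\pi$ range
over the points of this box on the grid of mesh $\varepsilon/\kappa$, where the
integer constant $\kappa$ is chosen in Step 5. There are $T^{O(1)}$ such points.
Discard $\pi$ if $\tau$ is not regular, if $\hat Y$ is singular, or if some $B_W$
is not tame.

The entries of $\Gamma$ and $\Gamma\rho(W_{ij})$ are fixed rational functions of
$\pi$ with rational coefficients. So $\Delta$ and $2^k$ are $T^{O(1)}$, and
Lemma~\ref{lem:dil} runs in polynomial time. Build $C_\pi$ from $V$ by replacing
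each $W$ with the circuit for $B_W$, on fresh ancillas each time, and keeping the
oracle gates. Put $a_\pi=e_1^\top(c\Gamma)^Te_1$.

Since the ancillas are fresh, $\amp(C_\pi)$ is the upper left entry of the
product of the matrices $B_W$ and the oracle gates. Since $\rho$ is a
homomorphism and $\Gamma$ commutes with its image, the blocks of this product are
$(c\Gamma)^T\rho(V_{ij})$. Therefore
\[
\amp(C_\pi)=e_1^\top(c\Gamma)^T\rho(\acc(C))\,e_1 .
\]
As $\rho(0)=0$ and $\rho(1)=I$, this proves the first claim.

\emph{Step 5: a good point.}
Let $n$ be the largest dimension of the matrices $B_W$, and put
$\eta=\varepsilon/(3n)$. The rational functions of Step 4 are defined at $\pi^*$,
hence Lipschitz near it, and their values at $\pi^*$ are given by
\eqref{eq:ideal}. So for a large enough constant $\kappa$, the grid point nearest
to $\pi^*$ has $\tau$ regular, $\hat Y$ invertible, and
\[
\|c\Gamma-cE\|\leq\eta,\qquad \|B_W-c\,W\otimes E\|\leq\eta\quad(W\in\W).
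\]
Then $I-B_W^\top B_W$ differs by at most $3\eta$ in each entry from the diagonal
matrix $I-c^2\,I\otimes E$. The diagonal entries of the latter are at least
$1-c^2\geq\varepsilon=3n\eta$. Hence $B_W$ is tame, and this point is not
discarded.

All the factors involved have norm at most $1$. Replacing them one at a time
gives
\[
|\amp(C_\pi)-c^T\acc(C)|\leq T\eta\leq0.01,\qquad |a_\pi-c^T|\leq0.01 .
\]
Finally $1\geq c^T\geq1-2\varepsilon T=0.98$, which proves the second claim.
\end{proof}

\begin{theorem}[One-Sided and Zero Error]\label{thm:one}
For every gate set $\G$ we have $\RQP_\G\subseteq\RQP_\D$ and
$\ZQP_\G\subseteq\ZQP_\D$. Hence $\RQP=\RQP_\D$ and $\ZQP=\ZQP_\D$. This holds
relative to every oracle.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:shadow} to $C_x$. Run every circuit in the list three
times, and accept if some run gives the all-zero string. If $x\notin\Lang$, all
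the amplitudes are exactly $0$. If $x\in\Lang$, one of them is at least $0.47$,
so we accept with probability at least $1-(1-0.47^2)^3>1/2$. For $\ZQP$, apply
this to the language and to its complement.
\end{proof}

The same proof applies to promise problems. By complementation it also applies to
$\mathsf{coRQP}$, whose promise version is called $\mathsf{BQP}_1$
in~\cite{Rud24}.

\section{Standardizing Exact Computations}

For an exact program, Proposition~\ref{prop:shadow} gives a success probability
that is large and \emph{known to the classical phase}. To apply (F1) we must turn
it into exactly $1/4$. Dividing by it would need new gates for each input, so we
add a correction instead. An additive adjustment followed by amplification is
also used by Jordan et al.~\cite{JKNN12}, for classical witnesses. Here the
correction must vanish on negative inputs, and it comes from a second, very weak,
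simulation.

\begin{lemma}[Correction]\label{lem:topup}
Let $\G$ be standard. Suppose that from $x$ one can compute in polynomial time
two $\G$-circuits $C$ and $C'$, a dyadic $a\in[1/4,1]$, and an integer $N\geq0$
in unary, such that
\[
\acc(C)=a\,\chi(x),\qquad \acc(C')=2^{-N}\chi(x).
\]
Then $\Lang\in\EQP_\G$.
\end{lemma}
\begin{proof}
By taking the disjunction of three runs of $C$, we may assume $a\geq1/2$. Let $b$
be the largest integer multiple of $2^{-N}$ with $ba\leq1/2$, and put
$b'=2^N(1/2-ba)$. Both numbers are dyadic and lie in $[0,1]$. Run $C$ and $C'$,
and use a fair coin to select one of the two answers. Keep a positive answer with
probability $b$ in the first case and $b'$ in the second. The acceptance
probability is $\frac12(ba+b'2^{-N})\chi(x)=\chi(x)/4$, and (F1) applies.
\end{proof}

The next lemma is a linear combination of unitaries in the sense of~\cite{CW12},
arranged so that no controlled version of a gate of $\G$ is needed.

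\begin{lemma}[Coin]\label{lem:coin}
If $\G$ is standard and $1/m\in R(\G)$, then some $\G$-circuit accepts with
probability $4^{-c}m^{-2}$, for some integer $c\geq0$.
\end{lemma}
\begin{proof}
Since $1/2=H_{00}\overline{H_{00}}$, we can write
$1/m=\sum_{h=1}^{n}\sigma_h\mu_h$, where $\sigma_h=\pm1$ and each $\mu_h$ is a
product of numbers $U_{ij}\overline{U_{kl}}$. Apply $H$ to each qubit of a
selector of $c$ qubits, where $2^c\geq n$.

Give each factor $U_{ij}\overline{U_{kl}}$ of each $\mu_h$ its own register and
flag qubit, and perform the following steps on them, adding strings bitwise
modulo $2$.
\begin{enumerate}
\item If the selector is $h$, add $j$ to the register.
\item Apply $U$.
\item If the selector is $h$, raise the flag unless the register holds $i$, and
  then add $i\oplus k$.
\item Apply $U^{-1}$.
\item If the selector is $h$, add $l$.
\end{enumerate}
The amplitude with which the register and the flag return to zero is
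$U_{ij}\overline{U_{kl}}$ if the selector is $h$, and $1$ otherwise.

Apply the sign $\sigma_h$, raise one more flag on unused values of the selector,
and apply $H$ to the selector again. The circuit has amplitude $2^{-c}/m$. Now
test for the all-zero string.
\end{proof}

\begin{theorem}[Standardization of Exact Programs]\label{thm:exact}
Let $\G$ be any gate set, and let $\G'$ be a standard gate set such that $m(\G)$
divides $m(\G')$. Then $\EQP_\G\subseteq\EQP_{\G'}$. In particular
\[
\EQP_\G\subseteq\EQP_{\D_{m(\G)}},
\]
with equality when $\G$ is standard. This holds relative to every oracle.
\end{theorem}
\begin{proof}
Let $m=m(\G)$, and let $C_x$ be a $\G$-circuit with $T$ gates and
$\acc(C_x)=\chi(x)$. We build the two circuits of Lemma~\ref{lem:topup}.

\emph{The strong circuit.}
Apply Proposition~\ref{prop:shadow} to $C_x$, and select any pair with
$0.97\leq a_\pi\leq1$. The good point of Step 5 provides one, since there
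$\|c\Gamma\|\leq1$. By the first claim of the proposition, testing $C_\pi$ for
the all-zero string accepts with probability $a_\pi^2\chi(x)$.

\emph{The weak circuit.}
Apply Lemma~\ref{lem:lambda} to $R(\G)$ and $T$, obtaining $\lambda$ and $g$.
Choose $k=T^{O(1)}$ such that $|\lambda(\mu)|\leq2^k$ for all monomials $\mu$ of
degree at most $T$. Applying $\lambda$ to the sum in Lemma~\ref{lem:paths} gives
\[
g\,\chi(x)=\sum_{y\in\{0,1\}^N}\lambda(w(y)).
\]
For $0\leq j<2^k$, let $s(y,j)$ be the sign of $\lambda(w(y))$ if
$j<|\lambda(w(y))|$, and $0$ otherwise. This function is computable in polynomial
time with the oracle.

Apply $H$ to the $N+k$ bits of $(y,j)$. Raise a flag if $s(y,j)=0$, and apply the
sign $s(y,j)$ otherwise, leaving the work qubits clean. Then apply $H$ to the
same bits again. The amplitude of this $\D$-circuit is $2^{-N-k}g\,\chi(x)$, so
we can accept with probability $4^{-N-k}g^2\chi(x)$.

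It remains to cancel $g^2$. Every prime factor of $g$ is invertible in $R(\G)$,
and $g\leq2^k$. Hence $g$ divides $m^k$. Since $1/m\in R(\G')$,
Lemma~\ref{lem:coin} provides a coin. Require in addition that $k$ independent
copies of it succeed, together with a dyadic coin of bias $(m^k/g)^2\,4^{-mk}$,
which is at most $1$. The acceptance probability becomes
\[
4^{-N-k}g^2\chi(x)\cdot4^{-ck}m^{-2k}\cdot(m^k/g)^2\,4^{-mk}
=4^{-(N+k+ck+mk)}\chi(x).
\]
Lemma~\ref{lem:topup} now gives $\Lang\in\EQP_{\G'}$. The last assertion follows
because $m(\D_m)=m$.
\end{proof}

\begin{corollary}
Every language in $\EQP$ is decided exactly by a program over a finite set of
rational gates.
\end{corollary}
\begin{proof}
Given $\G$, let $m=m(\G)$, and let $F$ be the $m\times m$ reflection
$I-\frac2m\mathbf{1}\mathbf{1}^\top$, padded with an identity block. Then
$1/m\in R(\D\cup\{F\})$, so Theorem~\ref{thm:exact} applies with
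$\G'=\D\cup\{F\}$. Finally replace each $H$ by $H\otimes H$, with the second
factor acting on a spare qubit.
\end{proof}

\begin{example}
Suppose that all entries of $\G$ are algebraic integers divided by powers of two.
Then $m(\G)=2$, so $\EQP_\G\subseteq\EQP_\D$. This covers the Clifford gates
together with finitely many phase gates whose phases are roots of unity, of
whatever orders. Adding a single transcendental phase to $\D$ also leaves the
modulus at $2$. Adding the rotation with cosine $3/5$ raises it to $10$.
\end{example}

\section{Expressive Power}

We show that Theorem~\ref{thm:exact} is the best possible among results that hold
relative to every oracle. The lower bound uses polynomial degree in positive
characteristic, as de Graaf and Valiant~\cite{GV02} did to separate $\EQP$ from
modular counting classes.

For an odd prime $p$ and $n\geq1$, let $2^\ell$ be the least power of two that is
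at least $2p^n$. Reserve a segment $S_{p,n}$ of $2^\ell$ oracle strings. The
segments are disjoint, and for fixed $p$ their strings are computable in time
polynomial in $n$. A segment is \emph{legal} if the oracle contains either none
or exactly $p^n$ of its strings. Let $\Lang_p$ be the set of strings $1^n$ for
which the second case occurs.

\begin{lemma}\label{lem:upper}
If all segments are legal, then $\Lang_p\in\EQP^\A_{\D_p}$.
\end{lemma}
\begin{proof}
Querying a uniformly random string of the segment accepts with probability
$p^n2^{-\ell}\chi$, and $p^n2^{-\ell}>1/4$. If we also require $n$ coins of bias
$1/p$ to succeed, the probability is $2^{-\ell}\chi$. Apply
Lemma~\ref{lem:topup}.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $p$ does not divide $m(\G)$, and fix the oracle outside $S_{p,n}$.
No $\G$-circuit with fewer than $p^n/2$ gates decides exactly, for all legal
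fillings of $S_{p,n}$, whether $1^n\in\Lang_p$.
\end{lemma}
\begin{proof}
Suppose that one does. Keep $2p^n-1$ strings of the segment as variables, and set
the others to $0$. By Lemma~\ref{lem:paths}, the acceptance probability is a
multilinear polynomial $P$ over $R(\G)$ of degree less than $p^n$. Its constant
term is $0$, and its value is $1$ at every point of weight $p^n$.

Sum $P$ over the points of weight $p^n$. The result is $\binom{2p^n-1}{p^n}$,
which is $1$ modulo $p$ by Lucas' theorem. On the other hand, a monomial of
degree $j$ with $1\leq j<p^n$ is counted $\binom{2p^n-1-j}{p^n-1}$ times, which
is $0$ modulo $p$ by the same theorem. So $1\in pR(\G)$, a contradiction.
\end{proof}

\begin{theorem}[Classification]\label{thm:primes}
There is an oracle $\A$ such that, for all standard gate sets $\G$ and $\G'$,
\[
\EQP^\A_\G\subseteq\EQP^\A_{\G'}\iff m(\G)\text{ divides }m(\G').
\]
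In particular, no finite gate set is universal for $\EQP^\A$.
\end{theorem}
\begin{proof}
Enumerate the triples formed by an even integer $m$, a prime $p$ not dividing
$m$, and a $\D_m$-program. We handle one triple at each stage, when only finitely
many segments have been fixed.

Choose $n$ such that $S_{p,n}$ is not yet fixed and the circuit for $1^n$ has
fewer than $p^n/2$ gates. This circuit can query only finitely many segments. Fix
as empty those that are still unfixed, except $S_{p,n}$. By
Lemma~\ref{lem:lower}, some legal filling of $S_{p,n}$ makes the program fail,
and we adopt it. Everything that is never fixed is left empty.

One direction of the equivalence is Theorem~\ref{thm:exact}. For the other, let
$p$ divide $m(\G)$ but not $m(\G')$. By Lemma~\ref{lem:upper} and
Theorem~\ref{thm:exact}, we have $\Lang_p\in\EQP^\A_\G$. By construction,
$\Lang_p$ is not in $\EQP^\A_{\D_{m(\G')}}$, a class that contains
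$\EQP^\A_{\G'}$. This last argument applies to every gate set $\G'$, standard or
not, which gives the final assertion.
\end{proof}

\section{On Infinite Gate Sets}

The uniform families of Nishimura and Ozawa~\cite{NO02} are built from controlled
NOT gates and one-qubit gates, and the classical phase supplies programs for the
parameters of the latter. They showed that $\ZQP$ is contained in the Las Vegas
class $\mathsf{ZUPQC}$ of these families, and left the converse open.

Theorem~\ref{thm:one} shows that neither denominators nor irrational numbers in a
fixed gate set can separate the two classes. We use instead numbers that are easy
to approximate but take exponentially many digits to write exactly.

Put $B=2^n$. Reserve for each $n\geq1$ a segment of $B$ blocks, each of $B$
oracle strings. Let $B/2+u_j$ be the number of strings of block $j$ that belong
to the oracle, for $0\leq j<B$, and put
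\[
\Lambda(u)=\sum_{j<B}2^{B-1-j}u_j,\qquad u^*=(B/2,0,\ldots,0).
\]
The segment is \emph{negative} if $\Lambda(u)=0$, and \emph{positive} if $u=u^*$.

\begin{lemma}\label{lem:uniform}
A uniform family distinguishes negative from positive segments exactly.
\end{lemma}
\begin{proof}
Let $Z=\sum_{j<B}2^{-j}=2-2^{1-B}$. Apply $J_{r_i}$, with $r_i=1+2^{-2^i}$, to
bit $i$ of a block index, for $0\leq i<n$. This prepares
$\sum_j(2^{-j}/Z)^{1/2}\ket j$. Prepare a uniform superposition of positions
inside the block, apply the sign $-1$ to the strings in the oracle, and undo both
preparations. The amplitude of this circuit is
\[
-\frac{2}{BZ}\sum_j2^{-j}u_j .
\]
It is $0$ on negative segments and $-1/Z$ on positive ones. Test for the all-zero
string, and also require a coin of bias $Z^2/4$ to succeed. The acceptance
probability is $0$ or $1/4$, and (F1) applies.

The entries and angles of all these gates can be computed to $k$ bits in time
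polynomial in $n$ and $k$, because powers of two below $2^{-O(k)}$ can be
neglected.
\end{proof}

\begin{lemma}\label{lem:height}
Let $C$ be a $\D$-circuit with at most $T$ gates, where $T\geq1$, $8T\leq B$ and
$T+4T^2n<B-1$. Fix the oracle outside the segment. If $\acc(C)=0$ on all negative
segments, then $\acc(C)=0$ on all positive segments.
\end{lemma}
\begin{proof}
Let $Q(u)$ be the average of $\acc(C)$ over the fillings with block counts $u$.
Write $(a)_r=a(a-1)\cdots(a-r+1)$. A monomial with $d_j$ variables in block $j$
has average $\prod_j(B/2+u_j)_{d_j}/(B)_{d_j}$. By Lemma~\ref{lem:paths}, $Q$ is
therefore a polynomial of degree at most $2T$, and $\Delta Q$ has integer
coefficients for
\[
\Delta=2^T\big((B)_{2T}\big)^{2T}<2^{B-1}.
\]

The hyperplane $\Lambda=0$ is parametrized by $u=\sum_{j<B-1}y_j(e_j-2e_{j+1})$.
If all $y_j$ lie in $\{0,\ldots,2T\}$, then $|u_j|\leq4T\leq B/2$. So $u$ comes
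from a negative segment, and $Q(u)=0$. A polynomial of degree at most $2T$ that
vanishes on this grid is zero. Hence $Q$ vanishes on the whole hyperplane.

Since $\Lambda$ is monic in $u_{B-1}$, it divides $\Delta Q$ in $\ZZ[u]$. Thus
$\Delta Q(u^*)$ is an integer multiple of $\Lambda(u^*)\geq2^{B-1}$. But
$0\leq\Delta Q(u^*)\leq\Delta<2^{B-1}$, so $Q(u^*)=0$. An average of nonnegative
numbers is zero only if all of them are.
\end{proof}

\begin{theorem}\label{thm:infinite}
There are an oracle $\A$ and a language that a uniform circuit family decides
exactly, but that lies in $\RQP^\A_\G$ for no gate set $\G$. In particular
$\ZQP^\A\neq\mathsf{ZUPQC}^\A$.
\end{theorem}
\begin{proof}
The language consists of the strings $1^n$ whose segment is positive. Run the
stage construction of Theorem~\ref{thm:primes} over all $\D$-programs, filling
unused segments with $u=0$. For each program, the conditions of
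Lemma~\ref{lem:height} hold for all large $n$. So either some negative filling is
accepted with nonzero probability, or a positive filling is accepted with
probability zero. Adopt that filling.

The language is then outside $\RQP^\A_\D$, and by Theorem~\ref{thm:one} it is
outside every $\RQP^\A_\G$. Lemma~\ref{lem:uniform} decides it exactly.
\end{proof}

\section{Conclusion and Further Work}

A circuit produced by classical control can be read over rings other than the one
it was written for. This gives $\RQP$ and $\ZQP$ a canonical definition by three
gates. It also reduces the exact classes to the family $\EQP_{\D_m}$, with $m$
even and squarefree, whose inclusions relative to an oracle are exactly those
given by divisibility.

Two matters remain. First, the polynomial overhead in
Theorems~\ref{thm:one} and~\ref{thm:exact} has a degree that depends on the gate
set, and we have not tried to reduce it. Second, our separations need an oracle.
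Is $\EQP_{\D_6}=\EQP_\D$ without one? By Theorem~\ref{thm:primes}, a proof would
have to use a technique that does not relativize.

\begin{thebibliography}{99}
\bibitem{ADH97} L.~Adleman, J.~DeMarrais and M.-D.~Huang. Quantum computability.
\emph{SIAM J. Comput.} 26(5), 1997.
\bibitem{Cat23} M.~Amy, M.~Crawford, A.~Glaudell, M.~Macasieb, S.~Mendelson and
N.~Ross. Catalytic embeddings of quantum circuits. arXiv preprint, 2023.
\bibitem{AGLR23} M.~Amy, A.~Glaudell, S.~M.~Li and N.~Ross. Improved synthesis of
Toffoli--Hadamard circuits. \emph{Reversible Computation}, 2023.
\bibitem{AGR20} M.~Amy, A.~Glaudell and N.~Ross. Number-theoretic
characterizations of some restricted Clifford+$T$ circuits. \emph{Quantum} 4, 2020.
\bibitem{BBCMW01} R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de Wolf.
Quantum lower bounds by polynomials. \emph{J. ACM} 48(4), 2001.
\bibitem{BV97} E.~Bernstein and U.~Vazirani. Quantum complexity theory.
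\emph{SIAM J. Comput.} 26(5), 1997.
\bibitem{BHMT02} G.~Brassard, P.~H{\o}yer, M.~Mosca and A.~Tapp. Quantum
amplitude amplification and estimation. \emph{Contemp. Math.} 305, 2002.
\bibitem{CW12} A.~Childs and N.~Wiebe. Hamiltonian simulation using linear
combinations of unitary operations. \emph{Quantum Inf. Comput.} 12, 2012.
\bibitem{DMZ07} U.~Dal Lago, A.~Masini and M.~Zorzi. Quantum lambda calculi with
classical control: syntax and expressive power. arXiv preprint, 2007.
\bibitem{Deu85} D.~Deutsch. Quantum theory, the Church--Turing principle and the
universal quantum computer. \emph{Proc. R. Soc. Lond. A} 400, 1985.
\bibitem{FR99} L.~Fortnow and J.~Rogers. Complexity limitations on quantum
computation. \emph{J. Comput. Syst. Sci.} 59(2), 1999.
\bibitem{GV02} M.~de Graaf and P.~Valiant. Comparing EQP and MOD$_{p^k}$P using
polynomial degree lower bounds. arXiv preprint, 2002.
\bibitem{JKNN12} S.~Jordan, H.~Kobayashi, D.~Nagaj and H.~Nishimura. Achieving
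perfect completeness in classical-witness quantum Merlin--Arthur proof systems.
\emph{Quantum Inf. Comput.} 12, 2012.
\bibitem{KB79} R.~Kannan and A.~Bachem. Polynomial algorithms for computing the
Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.} 8(4), 1979.
\bibitem{MZ04} M.~Mosca and C.~Zalka. Exact quantum Fourier transforms and
discrete logarithm algorithms. \emph{Int. J. Quantum Inf.} 2, 2004.
\bibitem{NO02} H.~Nishimura and M.~Ozawa. Computational complexity of uniform
quantum circuit families and quantum Turing machines. \emph{Theor. Comput. Sci.}
276, 2002. arXiv:quant-ph/9906095.
\bibitem{NO09} H.~Nishimura and M.~Ozawa. Perfect computational equivalence
between quantum Turing machines and finitely generated uniform quantum circuit
families. \emph{Quantum Inf. Process.} 8, 2009.
\bibitem{OAI26} OpenAI. Exact quantum factoring over a fixed finite gate set.
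Preprint, github.com/openai/math, September 2026.
\bibitem{Rud24} D.~Rudolph. Towards a universal gateset for $\mathsf{QMA}_1$.
arXiv preprint, 2024.
\bibitem{Shi03} Y.~Shi. Both Toffoli and controlled-NOT need little help to do
universal quantum computing. \emph{Quantum Inf. Comput.} 3, 2003.
\bibitem{YY99} T.~Yamakami and A.~Yao. $\mathrm{NQP}_{\CC}=\mathrm{co\text{-}C_{=}P}$.
\emph{Inf. Process. Lett.} 71, 1999.
\bibitem{Yao93} A.~Yao. Quantum circuit complexity. \emph{Proc. FOCS}, 1993.
\end{thebibliography}

\end{document}
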